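\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\wT}{\widetilde T}
\newcommand{\hT}{\widehat T}

\begin{document}

\title{A classification of strong laws for Birkhoff sums in infinite ergodic theory}
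\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a conservative ergodic transformation preserving an infinite measure. We ask for which sequences $G$ and which observables $f$ the Birkhoff sums satisfy $S_Nf/G(N)\to1$ almost everywhere. We give necessary and sufficient conditions, without any mixing assumption, for all pointwise dual ergodic transformations whose return sequence has positive lower index. A sequence $G$ occurs on the natural extension if and only if $G(N)/N$ is a slowly varying function of the wandering rate and its oscillations satisfy a series condition which does not depend on the system. The observables are described by an integral test. For the Farey map the normalisations are exactly those asymptotic to $N\Lambda(\log N)$ with $\Lambda$ slowly varying. We also determine them for the Pomeau--Manneville maps with a higher order of tangency, whose natural extensions have strictly more. For all these interval maps a series test decides the convergence of the Birkhoff averages of every bounded function of the hitting time.
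\end{abstract}

\subjclass[2020]{37A40, 37A30, 37E05, 60F15}
\keywords{Infinite ergodic theory; strong laws for Birkhoff sums; non-summable observables; pointwise dual ergodicity; wandering rate}

\maketitle

\section{Introduction}

Consider a conservative ergodic transformation $T$ which preserves a $\sigma$-finite measure $\mu$ on a space $X$. We say that a measurable function $f:X\to\R$ obeys a \emph{strong law} with normalisation $G$ if its Birkhoff sums $S_Nf:=\sum_{k=0}^{N-1}f\circ T^k$ satisfy
\begin{equation}\label{law}
\lim_{N\to\infty}\frac{S_Nf(x)}{G(N)}=1\qquad\text{for $\mu$-a.e.\ }x\in X .
\end{equation}
If $\mu$ is finite and $f\ge0$, it is known exactly when this happens. For summable $f\neq0$ Birkhoff's theorem gives a law with linear $G$. For non-summable $f$ there is no law, as was shown by Chow and Robbins \cite{CR} for independent variables and by Aaronson \cite{Aa77} in general.

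If $\mu$ is infinite, the two classes of observables exchange roles. No non-negative summable observable obeys a strong law \cite[Thm.~2.4.2]{Aa}, whereas some non-summable ones do. Lenci and Munday \cite{LM} found a sufficient condition for the convergence of the averages of a bounded observable, and asked for the optimal class. Dolgopyat, Lenci and N\'andori \cite{DLN} studied the same question for random walks. Bonanno and Schindler \cite{BS} showed that non-linear normalisations occur as well. For the Farey map they obtained $N(\log\log N)^c$, and showed that the natural candidates for $N\log N$ fail. Their method rests on the trimmed strong law of \cite{AN}. It requires a $\psi$-mixing induced map and a measure which is only barely infinite, and they asked whether these two restrictions can be relaxed.

In this paper we remove both restrictions for non-summable observables, and we replace sufficient conditions by necessary and sufficient ones. Our first result, Theorem \ref{th-norm}, determines the normalisations. Let $T$ be pointwise dual ergodic with a return sequence $(a_n)$ of positive lower index, and write $G(N)=NL(N)$. Then some observable on the natural extension of $T$ obeys \eqref{law} if and only if two conditions hold. The first is that $L(N)$ is asymptotic to a slowly varying function of $N/a_N$, which has the order of the wandering rate. For a finite measure $N/a_N$ is bounded, so this is the form which the theorem of Chow, Robbins and Aaronson takes in infinite measure. The second is that $\sum_k e^{-N_k/t_k}<\infty$ whenever $\log L$ changes by at least a fixed amount over each of the non-overlapping intervals $[t_k,N_k]$. Nothing is assumed about $f$ beyond measurability, and the regular variation of $G$ is part of the conclusion.

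Our second result, Theorem \ref{th-test}, concerns the observables. To every excursion from a suitable set $E$ we attach the time after which its Birkhoff sums follow $G$. An integrability condition on this time implies the strong law, without mixing and for every order of infinity. The condition is always necessary after $E$ is slightly reduced. It is necessary on $E$ itself when the excursions are quasi-independent and $f$ depends essentially on the current excursion only.

Integral tests of this kind go back to Erickson \cite{Er}. The closest earlier results are those of Aaronson, Thaler and Zweim\"uller \cite[Thm.~4]{ATZ}, who compare one term of a continued fraction mixing process with the sum of another, and of Alsmeyer and Buckmann \cite{AB}, who use maxima over excursions of positive recurrent Markov chains. For linear $G$ and independent excursions our test is a variant of theirs. Related but different questions are the limit points of empirical measures \cite{CS} and the growth of normalisations in distributional limit theorems \cite{Go}.

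The proofs do not use trimming. We first show, for arbitrary conservative ergodic systems, that a strong law amounts to a porosity property of the visit times to some set (Theorem \ref{th-general}). We then decide this property for the Markov chain of backward orbits. The upper bounds use the moment method of Khas'minskii \cite{Kh}. For the lower bounds one has to produce long runs of excursions of comparable length, although pointwise dual ergodicity comes with no rate. We do this with a square function estimate over lacunary scales, an idea borrowed from Bourgain \cite{Bo}. The series which appears is reminiscent of Prokhorov's criterion \cite{Pr}.

Section \ref{setting} contains the definitions and the main statements. In Section \ref{examples} we apply them to interval maps, to a two-dimensional continued fraction map and to Markov chains, and compare them with \cite{BS,LM}. The proofs are in Sections \ref{proofs} and \ref{proofs-ex}, and Appendix \ref{svf} lists the facts on slow variation which we use.

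We end with the limits of the results. The assumption on the lower index cannot be dropped (Proposition \ref{prop-zero}), and without it the explicit conditions on $G$ are only sufficient. For a non-invertible map there may be fewer normalisations than for its natural extension. We determine them for the interval maps and the continued fraction map of Section \ref{examples}, but not for every system. It also remains open to find a test on a prescribed set which is necessary for all measurable observables.

\section{The setting and main results}\label{setting}

From now on $T$ is a conservative ergodic measure-preserving transformation of a standard $\sigma$-finite space $(X,\mathcal B,\mu)$ with $\mu(X)=\infty$. Its natural extension $\wT$ is again conservative and ergodic \cite[\S3.1]{Aa}. We write $u\asymp v$ if $u/v$ is bounded away from $0$ and $\infty$.

For a set $E$ with $0<\mu(E)<\infty$ let $\varphi_E(x):=\min\{k\ge1:T^kx\in E\}$, defined for a.e.\ $x\in X$, and let $T_E$ be the induced map on $E$. We put
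\begin{equation}\label{w-alpha}
w(n):=\int_E\min\{\varphi_E,n\}\rd\mu=\mu\Big(\bigcup_{k<n}T^{-k}E\Big),\qquad \alpha(n):=\frac n{w(n)} .
\end{equation}
The \emph{wandering rate} $w$ is strictly increasing and unbounded. The sequence $\alpha$ is non-decreasing and unbounded, and $\alpha(mn)\le m\alpha(n)$.

\begin{definition}
A \emph{normalisation} is a non-decreasing unbounded sequence $G:\N\to(0,\infty)$. We always write $L(N):=G(N)/N$ and $G(0):=0$. We call $G$ \emph{admissible for $T$} if \eqref{law} holds for some measurable $f:X\to\R$.
\end{definition}

For $f\ge0$ the requirements on $G$ are no restriction, since any positive sequence satisfying \eqref{law} can be replaced by $1+S_Nf(x_0)$ for a typical $x_0$. A normalisation which is admissible for $T$ is clearly admissible for $\wT$.

\begin{definition}
An \emph{oscillation} of $L$ is an infinite sequence of pairs of positive integers $(t_k,N_k)$ such that
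\[
t_k<N_k\le t_{k+1}\quad\text{for all }k,\qquad\inf_k\Big|\log\frac{L(N_k)}{L(t_k)}\Big|>0 .
\]
\end{definition}

If $L$ has a finite positive limit then it has no oscillations. In general $L$ is slowly varying if and only if $N_k/t_k\to\infty$ for every oscillation.

Let $\hT$ be the transfer operator, defined by $\int\hT u\cdot v\rd\mu=\int u\cdot v\circ T\rd\mu$, and let $U_n:=\sum_{k=0}^{n-1}\hT^k$. Recall that $T$ is \emph{pointwise dual ergodic}, with return sequence $(a_n)$, if $U_nu/a_n\to\int u\rd\mu$ a.e.\ for all $u\in L^1(\mu)$. We need only the following weaker property.

\begin{definition}\label{def-ref}
A set $E$ of positive measure is a \emph{reference set} if there are a set $B\supset E$ of finite measure, positive numbers $a_n$ and a constant $C$ such that for all $n\ge1$
\[
U_n\one_B\le Ca_n\quad\text{a.e.\ on }B,\qquad U_n\one_B\ge a_n/C\quad\text{a.e.\ on }E .
\]
\end{definition}

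Every pointwise dual ergodic transformation has reference sets. Indeed, if $0<\mu(B_0)<\infty$, Egorov's theorem gives $B\subset B_0$ on which $U_n\one_{B_0}/a_n$ converges uniformly, and then $E\subset B$ on which $U_n\one_B/a_n$ does. A Darling--Kac set is a reference set with $B=E$. Subsets of positive measure of a reference set are reference sets. For every reference set we have $\alpha(n)\asymp a_n$ (Lemma \ref{lem-ref}). We say that the system has \emph{positive lower index} if there are $c,\gamma>0$ such that
\begin{equation}\label{growth}
\alpha(N)\ge c\,(N/t)^{\gamma}\,\alpha(t)\qquad\text{for all }N\ge t\ge1 .
\end{equation}
This holds for instance if $(a_n)$ is regularly varying with index in $(0,1]$.

We can now state the classification of the normalisations.

\begin{theorem}\label{th-norm}
Let $T$ have a reference set $E$ and let $G$ be a normalisation. Consider the conditions
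\begin{itemize}
\item[(G1)] $w(N_k)/w(t_k)\to\infty$ for every oscillation $(t_k,N_k)$ of $L$;
\item[(G2)] $\sum_k\exp(-N_k/t_k)<\infty$ for every oscillation $(t_k,N_k)$ of $L$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] If \textup{(G1)} and \textup{(G2)} are satisfied, then $G$ is admissible for $\wT$, with a non-negative observable.
\item[(b)] Assume \eqref{growth}. If $G$ is admissible for $T$ or for $\wT$, then \textup{(G1)} and \textup{(G2)} are satisfied.
\end{itemize}
\end{theorem}

By Lemma \ref{lem-G1}, condition (G1) says precisely that
\[
G(N)=N\,\Lambda(w(N))\qquad\text{for a slowly varying function }\Lambda .
\]

Next we turn to the observables. Given $f$, $G$ and $\eps>0$, the \emph{settling time} of $x\in E$ is
\begin{equation}\label{rho}
\rho_\eps(x):=\min\big\{n\ge1:\ |S_kf(x)-G(k)|\le\eps\,G(\max\{k,n\})\ \text{ for all }1\le k\le\varphi_E(x)\big\}.
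\end{equation}
It is finite, and it depends only on the values of $f$ along one excursion. We say that $f$ \emph{passes the test on $E$} if
\begin{equation}\label{test}
\int_E\alpha(\rho_\eps)\rd\mu<\infty\qquad\text{for every }\eps>0 .
\end{equation}
When the test is applied on another set, $\alpha$ and $\rho_\eps$ are those of that set.

\begin{theorem}\label{th-test}
Let $E$ be a reference set, let $G$ be a normalisation satisfying \textup{(G1)} and \textup{(G2)}, and let $f:X\to\R$ be measurable.
\begin{itemize}
\item[(a)] If $f$ passes the test on $E$, then \eqref{law} holds.
\item[(b)] If \eqref{law} holds, then $f$ passes the test on subsets of $E$ of measure arbitrarily close to $\mu(E)$.
\item[(c)] Suppose that one can take $B=E$ in Definition \ref{def-ref}, and that $\varphi_E$ is constant on the atoms of a countable partition $\CC$ of $E$ with the following properties:
\begin{itemize}
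\item[(i)] there is $C_0$ such that $\mu(P\cap T_E^{-m}Q)\le C_0\,\mu(P)\mu(Q)$ for all $m,n\ge1$, $P\in\bigvee_{i<m}T_E^{-i}\CC$ and $Q\in\bigvee_{i<n}T_E^{-i}\CC$;
\item[(ii)] there are real numbers $\delta_k=o(G(k))$ such that $|S_kf(x)-S_kf(y)|\le\delta_k$ whenever $x,y$ lie in the same atom and $k\le\varphi_E(x)$.
\end{itemize}
Then \eqref{law} holds if and only if $f$ passes the test on $E$.
\end{itemize}
\end{theorem}

Together the two theorems give a full criterion under \eqref{growth}. An arbitrary observable $f$ and an arbitrary normalisation $G$ satisfy \eqref{law} if and only if (G1) and (G2) hold and $f$ passes the test on some subset of $E$ of positive measure.

For $G(N)=N$ the conditions (G1) and (G2) are void, and we obtain a form of Birkhoff's theorem for bounded observables.

\begin{corollary}\label{cor-bounded}
Let $E$ be a reference set, $f$ a bounded observable and $c\in\R$. For $x\in E$ let $r_\eps(x)$ be the largest $k\le\varphi_E(x)$ with $|S_kf(x)/k-c|>\eps$, and $r_\eps(x):=1$ if there is none. If $\int_E\alpha(r_\eps)\rd\mu<\infty$ for every $\eps>0$, then
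\[
\lim_{N\to\infty}\frac{S_Nf}N=c=\lim_{N\to\infty}\frac1{w(N)}\int_ES_{\min\{\varphi_E,N\}}f\rd\mu\qquad\text{a.e.}
\]
Under the assumptions of Theorem \ref{th-test}\textup{(c)} with $G(k)=k$, the condition is also necessary for $S_Nf/N\to c$ a.e.
\end{corollary}

The observable constructed for Theorem \ref{th-norm}(a) depends on the past. Under a stronger series condition there is one on $X$ itself.

\begin{corollary}\label{cor-future}
Let $E$ be a reference set and assume \eqref{growth}. Let $G$ satisfy \textup{(G1)} and
\begin{itemize}
\item[(G3)] $\sum_kt_k/N_k<\infty$ for every oscillation $(t_k,N_k)$ of $L$.
\end{itemize}
Then $f=L\circ\varphi_E$ obeys \eqref{law}.
\end{corollary}

Our last result needs no assumption on the system. A set of integers is \emph{$t$-separated} if distinct elements differ by at least $t$. For a measurable set $A$ let $\nu_A(t,N)$ be the essential supremum over $x$ of the largest cardinality of a $t$-separated subset of $\{0\le j<N:T^jx\in A\}$.

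\begin{theorem}\label{th-general}
Let $G$ be a normalisation with $L$ slowly varying.
\begin{itemize}
\item[(a)] If $S_Nf/G(N)\to1$ uniformly on a set $A$, then
\begin{equation}\label{porous}
\lim_{k\to\infty}\frac{t_k}{N_k}\,\nu_A(t_k,N_k)=0\qquad\text{for every oscillation $(t_k,N_k)$ of }L .
\end{equation}
\item[(b)] If $T$ is invertible, then $G$ is admissible for $T$ if and only if \eqref{porous} holds for some set $A$ with $0<\mu(A)<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
It follows that every invertible system as above has a non-linear strong law. Choose $A$ on which $S_N\one_A/N\to0$ uniformly, so that $\nu_A(1,N)=o(N)$. Take $1=m_1<m_2<\cdots$ with $m_{j+1}\ge2m_j$ and $m_{j+1}\nu_A(1,N)\le N/j$ for $N\ge m_{j+2}$. Let $L=j$ on $[m_j,m_{j+1})$. In any oscillation, $t_k\in[m_j,m_{j+1})$ implies $N_k\ge m_{j+2}$ for large $k$, and this gives \eqref{porous}.
\end{remark}

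\section{Examples and applications}\label{examples}

The longer proofs of this section are postponed to Section \ref{proofs-ex}.

\subsection{Interval maps with an indifferent fixed point}

For $p\ge1$ let $\TT_p$ be the family of maps $T$ of $[0,1]$ with the following properties. There is $\bar x\in(0,1)$ such that $T$ maps each of the intervals $(0,\bar x)$ and $E:=(\bar x,1)$ monotonically onto $(0,1)$. Both branches extend to $C^2$ maps of the closed intervals, with $|T'|>1$ except at $0$. The first branch is convex, and
\[
T(x)=x+c\,x^{1+p}+o(x^{1+p})\qquad\text{as }x\to0^+,\text{ for some }c>0 .
\]
This covers the Pomeau--Manneville and Liverani--Saussol--Vaienti maps with infinite measure. We also include in $\TT_1$ the Farey map $x\mapsto\min\{x/(1-x),(1-x)/x\}$, whose induced map on $E=(\frac12,1)$ is conjugate to the Gauss map.

The following facts are classical \cite{Th80,Th83,Zw}. These maps are conservative and ergodic, and they preserve an infinite measure $\mu$ equivalent to Lebesgue measure. Let $\CC$ be the partition of $E$ into the level sets of $\varphi_E$. Then $T_E$ has full branches and bounded distortion, and
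\begin{equation}\label{distortion}
\mu(E\cap\{\varphi_E=n\})\asymp n^{-1-1/p},\qquad \hT_E^{\,m}\one_P\asymp\mu(P)\ \text{ on }E,
\end{equation}
uniformly in $m\ge1$ and $P\in\bigvee_{i<m}T_E^{-i}\CC$. If $\tau_m$ is the time of the $m$-th return to $E$, then $U_n\one_E=\sum_{m\ge0}\hT_E^{\,m}\one_{\{\tau_m<n\}}$ on $E$. Hence $E$ is a reference set with $B=E$, and condition (i) of Theorem \ref{th-test}(c) holds. Moreover $w(n)\asymp\log(n+1)$ if $p=1$ and $w(n)\asymp n^{1-1/p}$ if $p>1$, so \eqref{growth} holds.

\begin{theorem}\label{th-interval}
Let $T\in\TT_p$ and let $G$ be a normalisation.
\begin{itemize}
\item[(a)] If $p=1$, then $T$ and $\wT$ have the same admissible normalisations, namely those with $G(N)\sim N\Lambda(\log N)$ for a slowly varying function $\Lambda$.
\item[(b)] If $p>1$, then $G$ is admissible for $T$ if and only if \textup{(G3)} holds, and for $\wT$ if and only if \textup{(G2)} holds.
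\end{itemize}
\end{theorem}

\begin{example}\label{ex-norm}
For the Farey map $N(\log\log N)^c$ and $N\exp(\sqrt{\log\log N})$ are admissible, while for $c\ne0$ no measurable function has $S_Nf\sim N(\log N)^c$ a.e.

For $p>1$ the answer does not depend on $p$, and $N(\log N)^c$ is admissible for every $c$. To locate the thresholds let $\beta>0$ and, for large $N$,
\[
G(N)=N\exp\Big(\frac{\log N}{\lambda(N)}\Big).
\]
If $\lambda(N)=(\log\log N)^\beta$, then $G$ is always admissible for $\wT$, and it is admissible for $T$ if and only if $\beta>1$. If $\lambda(N)=(\log\log\log N)^\beta$, then $G$ is admissible for $\wT$ if and only if $\beta>1$.

These claims follow by inserting two observations in (G2) and (G3). If $\log L$ changes by at least $\eps$ over each pair of an oscillation, then $\log(N_k/t_k)\ge\eps\lambda(t_k)$ and $\log t_k\ge k$ for large $k$. On the other hand, the recursion $N_k=t_{k+1}=\lceil t_ke^{\lambda(t_k)/2}\rceil$ defines an oscillation with $\log\log t_k\sim\log k$.
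\end{example}

For bounded functions of the hitting time the test becomes a series. The next statement is Corollary \ref{cor-bounded} combined with \eqref{distortion}.

\begin{corollary}\label{cor-series}
Let $T\in\TT_p$, let $(u_n)$ be a bounded sequence and let $f(x):=u_{\varphi_E(x)}$. Given $c\in\R$, let $r_\eps(n)$ be the largest $k\le n$ such that
\[
\Big|\frac{u_n+u_{n-1}+\dots+u_{n-k+1}}k-c\Big|>\eps,
\]
and $r_\eps(n):=1$ if there is none. Then $S_Nf/N\to c$ a.e.\ if and only if for every $\eps>0$
\[
\sum_{n\ge1}\frac{r_\eps(n)}{n^2\log(1+r_\eps(n))}<\infty\quad(p=1),\qquad\quad
\sum_{n\ge1}\frac1n\Big(\frac{r_\eps(n)}n\Big)^{1/p}<\infty\quad(p>1).
\]
\end{corollary}

\begin{proposition}\label{prop-cos}
In the setting of Corollary \ref{cor-series} let $\beta>0$ and $u_n=1+\cos\theta(n)$ for large $n$.
\begin{itemize}
\item[(a)] If $p=1$ and $\theta(n)=\log n\,(\log\log n)^\beta$, then $S_Nf/N\to1$ a.e.\ for $\beta>1$, and $S_Nf/N$ diverges a.e.\ for $\beta\le1$.
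\item[(b)] If $p>1$ and $\theta(n)=(\log n)^{1+\beta}$, then $S_Nf/N\to1$ a.e.\ for $\beta>p$, and $S_Nf/N$ diverges a.e.\ for $\beta\le p$.
\end{itemize}
In all cases $u_1+\dots+u_n\sim n$.
\end{proposition}

\subsection{The slow triangle map and Markov chains}

The slow triangle map is a two-dimensional analogue of the Farey map. It is discussed in \cite[\S3.2]{BS}, where the required estimate on the tail of the return time is left open. Here no tail estimate is needed. By \cite[Thm.~3.1]{BDM} the map is pointwise dual ergodic with $a_n\asymp n/\log^2n$. So (G1) says that $\log N_k/\log t_k\to\infty$, and this implies (G3). By Theorem \ref{th-norm} and Corollary \ref{cor-future}, the admissible normalisations are again those asymptotic to $N\Lambda(\log N)$ with $\Lambda$ slowly varying.

Now let $T$ be the one-sided shift of an irreducible null recurrent Markov chain on a countable set, and let $E=\{x_0=o\}$ for a state $o$. Then $\hT^k\one_E$ is constant on $E$, and the excursions from $o$ are independent. Thus Theorem \ref{th-test}(c) applies to every function of the current state, bounded or not, with $\CC$ the partition according to the first excursion. No condition on the return time is required.

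\subsection{Discussion of the assumptions and of earlier results}

First, Theorem \ref{th-norm}(b) is false without \eqref{growth}.

\begin{proposition}\label{prop-zero}
Let $T$ be a Markov shift as above with $\mu(E\cap\{\varphi_E=n\})\asymp1/(n\log^2(n+1))$. Then every normalisation with $L$ slowly varying is admissible for $\wT$.
\end{proposition}

Secondly, the hypothesis of the main theorem of \cite{LM} implies that each function $r_\eps$ in Corollary \ref{cor-bounded} is bounded. That theorem applies to all conservative ergodic systems, whereas we use a reference set to allow unbounded $r_\eps$.

Finally, \cite[Thm.~2.7]{BS} requires $f$ to lie between two functions of the hitting time whose induced versions are asymptotically equal and of the form $n$ times a normalised slowly varying function. This cannot be weakened to an assumption on the asymptotic behaviour of the induced observable alone. Take the observable of Proposition \ref{prop-cos}(a) with $\beta\le1$ and redefine it to be $1$ on $E$, which does not affect the limit points of the averages. It is a non-negative function of the hitting time, its sum over an excursion of length $n$ is asymptotic to $n$, and its averages diverge. Hence Proposition 3.6 and Corollary 3.7 of \cite{BS}, as stated in the version of April 2021, need an additional hypothesis. For bounded observables Corollary \ref{cor-series} gives the exact one.

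\section{Proofs of the main results}\label{proofs}

If $L$ is slowly varying, then $G(N+1)\sim G(N)\to\infty$. In that case it suffices to prove \eqref{law} on a set of positive measure, and we use this without comment.

\subsection{Proof of Theorem \ref{th-general}}

Let $0<\mu(E)<\infty$ and $x\in E$. The visits of $x$ to $E$ cut $[0,N)$ into consecutive \emph{pieces}, each of which starts with a visit. If $d_1,\dots,d_r$ are their lengths, we put
\[
H^E_N(x):=G(d_1)+\dots+G(d_r).
\]
If $T$ is invertible, then $H_N^E=S_Nf$ on $E$ for the non-negative observable
\begin{equation}\label{canonical}
f(T^jx):=G(j+1)-G(j),\qquad x\in E,\quad0\le j<\varphi_E(x).
\end{equation}

For $\eps>0$ the \emph{$\eps$-ladder} of $L$ is defined by $\ell_0:=1$ and
\[
\ell_{j+1}:=\min\{n>\ell_j:\ |\log(L(n)/L(\ell_j))|\ge\eps\},
\]
as long as the minimum exists. If the ladder is infinite, then $(\ell_j,\ell_{j+1})$ is an oscillation. If moreover $L$ is slowly varying, then $\ell_{j+1}/\ell_j\to\infty$ and $|\log(L(\ell_{j+1})/L(\ell_j))|\le2\eps$ for large $j$. We set
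\[
\chi_t:=\varphi_E\,\one_{E\cap\{\varphi_E\le t\}},\qquad\psi_k:=\sum_{j=0}^{k-2}e^{k-j}\chi_{\ell_j}.
\]
We use two elementary facts. The first is that
\begin{equation}\label{window}
S_t\chi_t\le2t,
\end{equation}
because all excursions which start in a window of length $t$, except the last one, also end in it. The second is that for non-negative numbers $b_i$
\begin{equation}\label{recursion}
b_i\to0\quad\Longrightarrow\quad y_k:=\sum_{j<k}e^{k-j}\,b_j\cdots b_{k-1}\to0,
\end{equation}
which follows from $y_{k+1}=e\,b_k(1+y_k)$.

\begin{lemma}\label{lem-pieces}
Let $L$ be slowly varying. Suppose that for every $\eps\in(0,\frac12)$ with infinite ladder
\begin{equation}\label{short}
\lim_{k\to\infty}\ \sup_{N\ge\ell_k}\frac{S_N\psi_k}N=0\qquad\text{a.e.\ on }E .
\end{equation}
Then $H_N^E\sim G(N)$ a.e.\ on $E$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{average}
\frac{H^E_N}{G(N)}=\sum_{i}\frac{d_i}N\,\frac{L(d_i)}{L(N)},\qquad\sum_i\frac{d_i}N=1 .
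\end{equation}
Fix $\eps$ and suppose first that the ladder is infinite. Let $\ell_k\le N<\ell_{k+1}$ with $k$ large. If $\ell_{k-2}<d\le N$, then $|\log(L(d)/L(N))|\le6\eps$. If $d\le\ell_{k-2}$ and $j$ is the least index with $d\le\ell_j$, then $1+L(d)/L(N)\le C_\eps e^{k-j}$. So the completed excursions of length at most $\ell_{k-2}$ contribute at most $C_\eps S_N\psi_k/N=o(1)$ to both sums in \eqref{average}. If the last piece has length at most $\ell_{k-2}=o(N)$, it also contributes $o(1)$, by Lemma \ref{lem-svf}(a). Hence all limit points of $H_N^E/G(N)$ lie in $[e^{-6\eps},e^{6\eps}]$.

Suppose now that the ladder has a last element $\ell$. Then $\log L$ is bounded, and it varies by at most $2\eps$ on $[\ell,\infty)$. The pieces shorter than $\ell$ have total length at most $\ell\,S_N\one_E=o(N)$, so the same conclusion holds. It remains to let $\eps\to0$ along a sequence.
\end{proof}

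\begin{proof}[Proof of Theorem \ref{th-general}]
(a) Let $(t_k,N_k)$ be an oscillation with $|\log(L(N_k)/L(t_k))|\ge\eps>0$. For $N\le N'$ we have $\nu_A(t,N')/N'\le2\nu_A(t,N)/N$. So we may assume that $N_k$ is the first integer $n>t_k$ with $|\log(L(n)/L(t_k))|\ge\eps$. Then $L(N_k)$ is the maximum or the minimum of $L$ on $[t_k,N_k]$.

Suppose that $\nu_A(t,N)\ge2\beta N/t$ for some $\beta>0$ and infinitely many of the pairs $(t,N)=(t_k,N_k)$. Since $N/t\to\infty$, for large $k$ some orbit visits $A$ at times $j_0<\dots<j_m$, where $m\ge\beta N/t$, the gaps $d_i:=j_i-j_{i-1}$ are at least $t$, and $D:=\sum_id_i\le N$. In particular $D\ge\beta N$. The Birkhoff sum over $[j_0,j_m)$ is the sum of those over the gaps, and all these sums start in $A$. Uniform convergence on $A$ gives $G(D)\sim\sum_iG(d_i)$. As $L(D)\sim L(N)$, this means that
\begin{equation}\label{additive}
\sum_{i=1}^m\frac{d_i}D\Big(\frac{L(d_i)}{L(N)}-1\Big)\longrightarrow0 .
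\end{equation}
At least $m/2$ of the gaps are at most $2t/\beta$. These have total length at least $\beta D/2$, and they satisfy $L(d_i)\sim L(t)$ uniformly. All terms in \eqref{additive} have the same sign, so the absolute value of the sum is at least $\frac\beta2(1-e^{-\eps})-o(1)$. This is a contradiction.

(b) Necessity follows from (a) and Egorov's theorem. Conversely, assume \eqref{porous} and take $E=A$. For an infinite ladder put $b_i:=\ell_i\,\nu_A(\ell_i,\ell_{i+1})/\ell_{i+1}$, so that $b_i\to0$. Along almost every orbit, the visits to $A$ in an interval of length $\ell_{i+1}$ can be covered greedily by at most $\nu_A(\ell_i,\ell_{i+1})$ intervals of length $\ell_i$. Let $N\ge\ell_k$. We cover $[0,N)$ by at most $2N/\ell_k$ intervals of length $\ell_k$ and iterate. For $j<k$ this covers the visits in $[0,N)$ by at most $2Nb_j\cdots b_{k-1}/\ell_j$ intervals of length $\ell_j$. By \eqref{window},
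\[
S_N\psi_k\le4N\sum_{j\le k-2}e^{k-j}\,b_j\cdots b_{k-1}.
\]
Now \eqref{recursion} gives \eqref{short}, and Lemma \ref{lem-pieces} shows that the observable \eqref{canonical} obeys \eqref{law}.
\end{proof}

\subsection{The backward chain}

Let $(\widetilde X,\widetilde\mu)$ be the space of the natural extension and $\pi:\widetilde X\to X$ the projection. Put $X_k:=\pi\circ\wT^{-k}$ for $k\ge0$. Since $TX_{k+1}=X_k$, the $\sigma$-algebras generated by the $X_k$ increase. By the definition of $\hT$, the conditional expectation of $u(X_{k+j})$ given $X_k$ is $\hT^ju(X_k)$. Thus $(X_k)$ is a Markov chain with transition operator $\hT$. We write $\PP_y$ and $\EE_y$ for conditioning on $X_0=y$.

From now on $E\subset B$ are as in Definition \ref{def-ref}. Let $R_n:=\sum_{k<n}\one_B(X_k)$, so that $\EE_yR_n=U_n\one_B(y)$.

\begin{lemma}\label{lem-ref}
We have $a_n\asymp\alpha(n)$, and there is $C\ge1$ such that for all $n\ge1$
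\begin{equation}\label{green}
U_n\one_B\le C\alpha(n)\quad\text{a.e.\ on }X,\qquad U_n\one_B\ge\alpha(n)/C\quad\text{a.e.\ on }E .
\end{equation}
Moreover $U_s\chi_t\le4C^2w(t)\alpha(s)$ a.e.\ on $X$ whenever $t\le s$.
\end{lemma}

\begin{proof}
Let $C'$ be the constant of Definition \ref{def-ref}. Stopping the chain at its first visit to $B$ extends the bound $U_n\one_B\le C'a_n$ to $X$. The set on which the chain visits $E$ before time $n$ has measure $w(n)$. Stopping at the first such visit we get
\[
n\,\mu(E)=\int\sum_{k<n}\one_E(X_k)\rd\widetilde\mu\le w(n)\,C'a_n,\qquad 2n\,\mu(B)=\int R_{2n}\rd\widetilde\mu\ge w(n)\,a_n/C' .
\]
This proves $a_n\asymp\alpha(n)$ and \eqref{green}.

Let $\theta_1$ be the first time at which the chain is in $E$, and $\theta_{i+1}$ the first such time not smaller than $\theta_i+t$. Let $Z$ be the number of $i$ with $\theta_i<s$. The corresponding windows $[\theta_i,\theta_i+t)$ are disjoint and lie in $[0,2s)$. By the strong Markov property,
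\[
\EE_yZ\cdot\alpha(t)/C\le\EE_yR_{2s}\le2C\alpha(s).
\]
The windows cover all visits to $E$ before time $s$. So \eqref{window} gives $U_s\chi_t(y)\le2t\,\EE_yZ\le4C^2w(t)\alpha(s)$.
\end{proof}

We fix this constant $C$ and put $q:=1/(16C^4)$. The Markov property and \eqref{green} give $\EE_yR_n^2\le2C^2\alpha(n)^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\PP_y\big(R_n>\alpha(n)/(2C)\big)\ge2q\qquad\text{for a.e.\ }y\in E .
\end{equation}

Let $\PP$ be the normalised restriction of $\widetilde\mu$ to $\Omega:=\pi^{-1}B$, and let $V$ be the map induced by $\wT^{-1}$ on $\Omega$. It preserves $\PP$ and is ergodic. On $\Omega$ let $0=\sigma_0<\sigma_1<\cdots$ be the times at which the chain is in $B$, and let $Y_i:=X_{\sigma_i}=\pi\circ V^i$. We denote by $\GG_i$ the $\sigma$-algebra of the chain up to time $\sigma_i$, and we put $z:=\mu(E)/\mu(B)$.

\begin{lemma}\label{lem-block}
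Assume \eqref{growth}. There is an integer $M$ such that for all large $t$ there is a power of two $n=n(t)\asymp\alpha(t)$ with
\[
\PP_y\big(\sigma_n\ge t,\ \sigma_{3n}<Mt\big)\ge q\qquad\text{for a.e.\ }y\in E .
\]
\end{lemma}

\begin{proof}
By \eqref{growth} we can choose $M$ with $12C^2\alpha(t)\le q\,\alpha(Mt)$ for all $t$. Let $n$ be the power of two with $\alpha(Mt)/(12C)<n\le\alpha(Mt)/(6C)$. Then \eqref{PZ} gives $\PP_y(\sigma_{3n}<Mt)\ge2q$, whereas $\PP_y(\sigma_n<t)\le\EE_yR_t/n\le q$.
\end{proof}

We also use the following form of the conditional Borel--Cantelli lemma. Let $\xi_k\in[0,1]$ be adapted to a filtration, and let the conditional expectation of $\xi_k$ given the past be at least a constant $p_k$. Then
\begin{equation}\label{CBC}
\sum_kp_k=\infty\quad\Longrightarrow\quad\sum_k\xi_k=\infty\ \text{ a.s.},
\end{equation}
because $\EE\exp(-\sum_k\xi_k)\le\prod_k(1-p_k/2)$.

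\subsection{Proof of Theorem \ref{th-norm}(a)}

Part (a) follows from the next lemma, by using the observable \eqref{canonical} for $\wT$ and $\pi^{-1}E$.

\begin{lemma}\label{lem-H}
If \textup{(G1)} and \textup{(G2)} hold, then $H^E_N\sim G(N)$ a.e.\ on $E$.
\end{lemma}

\begin{proof}
By (G2) the sequence $L$ is slowly varying, so it suffices to verify \eqref{short} for an infinite ladder. Fix $k\ge2$ and put
\[
s:=\ell_{k-1},\qquad I_k:=\sum_{j\le k-2}e^{k-j}w(\ell_j),\qquad\Theta_k:=4C^2I_k\,\alpha(s).
\]
Then $\int\psi_k\rd\mu\le I_k$, and $U_s\psi_k\le\Theta_k$ by Lemma \ref{lem-ref}. By (G1) we may apply \eqref{recursion} with $b_i=w(\ell_i)/w(\ell_{i+1})$, and we obtain
\begin{equation}\label{theta}
\Theta_k/\ell_{k-1}=4C^2I_k/w(\ell_{k-1})\longrightarrow0 .
\end{equation}

Let $W:=\sum_{l\ge0}e^{-l/s}\hT^l$. On non-negative functions $W\le\sum_{m\ge0}e^{-m}\hT^{ms}U_s$, and $\hT1=1$. Hence $W\psi_k\le2\Theta_k$ and $W\one_E\le2C\alpha(s)$. We expand $(S_N\psi_k)^r$ and order the $r$ times. Let $l_1$ be the smallest and $l_2,\dots,l_r$ the successive differences, so that $e^{N/s}e^{-(l_1+\dots+l_r)/s}\ge1$. This gives, with $r$ factors $\psi_k$,
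\begin{align*}
\int_E(S_N\psi_k)^r\rd\mu&\le r!\,e^{N/s}\int\psi_k\,W\big(\psi_k\,W(\cdots\psi_k\,W\one_E)\big)\rd\mu\\
&\le r!\,e^{N/s}\,2C\alpha(s)\,(2\Theta_k)^{r-1}I_k\ \le\ r!\,e^{N/s}(2\Theta_k)^r .
\end{align*}
Therefore $\int_E\exp(S_N\psi_k/(4\Theta_k))\rd\mu\le\mu(E)+e^{N/s}$, and by Markov's inequality
\[
\mu\big(E\cap\{S_N\psi_k>8\Theta_kN/s\}\big)\le(1+\mu(E))\,e^{-N/s}.
\]
We take $N=m\ell_k$ and sum over $m\ge1$ and $k\ge2$. The sum is finite by (G2). Since $S_N\psi_k$ is monotone in $N$, the Borel--Cantelli lemma shows that a.e.\ on $E$ we have $\sup_{N\ge\ell_k}S_N\psi_k/N\le16\,\Theta_k/\ell_{k-1}$ for all large $k$. With \eqref{theta} this proves \eqref{short}.
\end{proof}

\subsection{Proof of Theorem \ref{th-norm}(b)}

Assume \eqref{growth}, and let $f$ be an observable on $\widetilde X$ which obeys \eqref{law}. By Egorov's theorem the convergence is uniform on a set $A\subset\Omega$ with
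\[
\PP(A)>1-qz/2>9/10 .
\]
In this subsection $S_N$ and $\nu_A$ refer to $\wT$.

\begin{lemma}\label{lem-slow}
The sequence $L$ is slowly varying.
\end{lemma}

\begin{proof}
Let $t$ be large and $n=n(t)$. By Lemma \ref{lem-block} the event $\{t\le\sigma_n<Mt\}$ has probability at least $qz$, so it meets $A\cap V^{-n}A$. Hence there are $d\in[t,Mt)$ and $x\in A$ with $\wT^dx\in A$. From $S_{d+r}f(x)=S_df(x)+S_rf(\wT^dx)$ we get $G(d+r)\sim G(d)+G(r)$ as $t\to\infty$, uniformly in $r\ge d$. By induction $G(jd)\sim jG(d)$ for every fixed $j$.

Fix $m\ge1$, and for large $N$ take $t=\lfloor N/(mM)\rfloor$. If $N\le N'\le2N$, then $j:=\lfloor N'/d\rfloor$ lies in $[m,4mM]$, and $G(jd)\le G(N')\le G((j+1)d)$. Consequently
\[
\frac m{m+1}-o(1)\le\frac{L(N')}{L(d)}\le\frac{m+1}m+o(1)
\]
uniformly in $N'\in[N,2N]$. As $m$ is arbitrary, $L$ is slowly varying.
\end{proof}

Theorem \ref{th-general}(a) now shows that $A$ satisfies \eqref{porous}. We derive (G1) and (G2) from two lower bounds for $\nu_A$.

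\begin{lemma}\label{lem-count}
There is $c>0$ such that $\nu_A(t,N)\ge c\,\alpha(N)/\alpha(t)$ for all large $N$ and all $t\le N$.
\end{lemma}

\begin{proof}
Let $R_N^A:=\sum_{k<N}\one_A\circ\wT^{-k}$. Birkhoff's theorem for $V$ gives $R_N^A/R_N\to\PP(A)$ a.s. With \eqref{PZ} it follows that
\[
\PP\big(R_N^A\ge\alpha(N)/(4C)\big)\ge2qz-o(1).
\]
Let $\Pi$ be the number of pairs $(i,j)$ with $0\le i<N$, $i\le j<i+t$ and $X_i,X_j\in B$. By \eqref{green} its expectation is at most $C^2\alpha(N)\alpha(t)$. So for large $N$ we have, with positive probability, both
\[
R_N^A\ge\frac{\alpha(N)}{4C}\qquad\text{and}\qquad\Pi\le\frac{C^2\alpha(N)\alpha(t)}{qz}.
\]
The visits counted by $R_N^A$ are covered by at most $\nu_A(t,N)$ disjoint intervals of length $t$. The Cauchy--Schwarz inequality gives $(R_N^A)^2\le2\Pi\,\nu_A(t,N)$, and the lemma follows.
\end{proof}

Thus $(t/N)\,\nu_A(t,N)\ge c\,w(t)/w(N)$, and \eqref{porous} implies (G1). The second lower bound is the main step.

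\begin{lemma}\label{lem-chain}
Let $t_k$ and $K_k$ be positive integers with $t_{k+1}/t_k\to\infty$, $K_k\to\infty$ and $\sum_k\exp(-K_k^2)=\infty$. Then $\nu_A(t_k,MK_kt_k)\ge K_k/4$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Let $n_k:=n(t_k)$. By \eqref{growth} we have $n_{k+1}/n_k\to\infty$. After discarding finitely many $k$, the $n_k$ are increasing powers of two and $K_k\ge2$. Put $J_k:=[n_k,3(K_k+1)n_k]$. When $k$ is fixed we write $t,n,K$ for $t_k,n_k,K_k$.

\smallskip\noindent\emph{Step 1: the trials.}
The $k$-th trial starts with $i_{-1}:=0$. For $r=0,1,\dots,K$ let $i_r$ be the first index $i\in[i_{r-1}+n,\,i_{r-1}+3n)$ with $Y_i\in E$. If there is no such index, the trial stops and is \emph{interrupted}. If $r\ge1$ and $\sigma_{i_r}-\sigma_{i_{r-1}}\notin[t,Mt)$, it stops and \emph{fails}. If neither ever happens, it \emph{succeeds}. Let $D_k$ be the event that the trial does not fail, and $F_k\subset D_k$ the event that it is interrupted. Both belong to $\GG_{\max J_k}$.

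For $r\ge1$ the $r$-th round starts at the stopping time $i_{r-1}\ge n$, at a point of $E$. It cannot fail if the event of Lemma \ref{lem-block} occurs for the chain restarted there. Hence
\begin{equation}\label{trial}
\PP(D_k\mid\GG_{n_k})\ge q^{K_k}.
\end{equation}

\smallskip\noindent\emph{Step 2: interruptions are rare.}
Let $h_n:=\frac1n\sum_{i<n}\one_E(Y_i)$. Since $h_{2n}=\frac12(h_n+h_n\circ V^n)$, the parallelogram law in $L^2(\PP)$ gives
\[
s(n):=\|h_n-h_n\circ V^n\|_2^2=4\big(\|h_n\|_2^2-\|h_{2n}\|_2^2\big).
\]
The sum over all powers of two telescopes, so $\sum_ks(n_k)\le4$. On $F_k$ there are $2n$ consecutive indices in $J_k$ at which $Y_i\notin E$. Hence $h_n\circ V^{jn}=0$ for some $j<3(K+1)$. If also $h_n\ge z/2$, then
\[
\sum_{j<3(K+1)}\big|h_n\circ V^{jn}-h_n\circ V^{(j+1)n}\big|\ge z/2 .
\]
By Chebyshev's inequality $\PP(F_k\cap\{h_{n_k}\ge z/2\})\le144\,z^{-2}K_k^2\,s(n_k)$. As $h_n\to z$ a.s., we conclude that
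\begin{equation}\label{rare}
\sum_kK_k^{-2}\,\one_{F_k}<\infty\qquad\text{a.s.}
\end{equation}

\smallskip\noindent\emph{Step 3: infinitely many trials succeed.}
We go through the indices $k$ in an order in which $K_k$ does not decrease, and select $k$ if $J_k$ is disjoint from the intervals already selected. Let $\KK$ be the set of selected indices. Every $J_j$ meets some $J_k$ with $k\in\KK$ and $K_k\le K_j$. Given $k$ and $K\ge K_k$, the indices $j$ with $K_j=K$ and $J_j\cap J_k\neq\emptyset$ satisfy $|\log_2(n_j/n_k)|\le\log_2(3K+3)$, so there are at most $7K$ of them. Therefore, for some constant $C'$,
\[
\infty=\sum_je^{-K_j^2}\le\sum_{k\in\KK}\ \sum_{K\ge K_k}7Ke^{-K^2}\le C'\sum_{k\in\KK}K_k^{-2}q^{K_k}.
\]
The intervals $J_k$, $k\in\KK$, are disjoint. So \eqref{trial} and \eqref{CBC} give $\sum_{k\in\KK}K_k^{-2}\one_{D_k}=\infty$ a.s. Comparing with \eqref{rare}, we see that almost surely infinitely many trials succeed.

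\smallskip\noindent\emph{Step 4: visits to $A$.}
By Birkhoff's theorem, for a.e.\ $\omega$ and all large $k$ the number of $i<3(K+1)n$ with $V^i\omega\notin A$ is less than $\frac3{10}(K+1)n<Kn/2$. If the trial succeeds, each of the $K$ ranges $[i_{r-1},i_r)$, $1\le r\le K$, has at least $n$ elements. So at least $K/2$ of them contain an index $i$ with $V^i\omega\in A$. We keep either the even or the odd values of $r$, and obtain at least $K/4$ visits to $A$ whose times are $t$-separated. They all lie in an interval of length less than $MKt$. This happens with positive probability for infinitely many $k$, which proves the lemma.
\end{proof}

Suppose that (G2) fails. By Lemma \ref{lem-svf}(c) with $m=2$, there is an oscillation with $\sum_k\exp(-(N_k/t_k)^2)=\infty$. We have $t_{k+1}/t_k\ge N_k/t_k\to\infty$, so Lemma \ref{lem-chain} applies, for large $k$, with $K_k:=\lfloor N_k/(Mt_k)\rfloor$. It gives $\nu_A(t_k,N_k)\ge K_k/4$ infinitely often, which contradicts \eqref{porous}. The proof of Theorem \ref{th-norm} is complete. \qed

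\subsection{Proof of Theorem \ref{th-test}}

We need a maximal inequality which gains a factor of the wandering rate.

\begin{lemma}\label{lem-max}
For every summable $u\ge0$, every $t\ge1$ and every $\lambda>0$,
\[
\mu\Big(E\cap\Big\{\sup_{N\ge t}\frac{S_Nu}N>2\lambda\Big\}\Big)\le\frac{2C}{\lambda\,w(t)}\int u\rd\mu .
\]
\end{lemma}

\begin{proof}
By the maximal ergodic theorem the set $F:=\{\sup_{N\ge1}S_Nu/N>\lambda\}$ has measure at most $\lambda^{-1}\int u\rd\mu$. Suppose that $S_Nu(x)>2\lambda N$ for some $N\ge t$, and that $S_tu(x)\le\lambda t$. Then $S_Nu(T^kx)\ge S_Nu(x)-S_tu(x)>\lambda N$ for all $k<t$, so $S_t\one_F(x)=t$. Hence the set to be estimated is contained in
\[
\big(E\cap\{S_tu>\lambda t\}\big)\cup\big(E\cap\{S_t\one_F\ge t\}\big).
\]
For every $v\ge0$ we have $\int_ES_tv\rd\mu=\int v\,U_t\one_E\rd\mu\le C\alpha(t)\int v\rd\mu$. Markov's inequality now bounds the measure of each of the two sets by $C(\lambda w(t))^{-1}\int u\rd\mu$.
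\end{proof}

\begin{lemma}\label{lem-error}
Assume \textup{(G1)}. Let $\rho:E\to\N$ satisfy $\int_E\alpha(\rho)\rd\mu<\infty$, and put $g:=\one_E\,G(\rho)$. Then $S_Ng=o(G(N))$ a.e.\ on $E$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{first-moment}
\sum_{k\ge0}\mu\big(E\cap T^{-k}(E\cap\{\rho>k\})\big)=\int_EU_{\rho(x)}\one_E(x)\rd\mu(x),
\end{equation}
and this is finite by \eqref{green}. So for a.e.\ $x\in E$ and all large $N$, every visit to $E$ before time $N$ has $\rho\le N$.

Let $v_m$ be the least $n\ge1$ with $w(n)\ge2^m\mu(E)$. The increments of $w$ are at most $\mu(E)$, so $1=v_0<v_1<\cdots$ and $w\asymp2^m$ on $[v_m,v_{m+1}]$. By Lemma \ref{lem-G1}, $L(n)/L(v_m)\to1$ uniformly for $n\in[v_m,v_{m+1}]$. In particular consecutive terms of the sequence $2^mL(v_m)$ have ratio tending to $2$. Hence there is $C'$ with
\[
\sum_{m:\ v_{m+1}\ge n}\frac1{w(v_m)L(v_m)}\le\frac{C'}{w(n)L(n)}=C'\,\frac{\alpha(n)}{G(n)}\qquad\text{for all }n\ge1 .
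\]
Let $g_m:=g\,\one_{\{\rho\le v_{m+1}\}}$ and $\delta>0$. Lemma \ref{lem-max} gives
\[
\sum_m\mu\Big(E\cap\Big\{\sup_{N\ge v_m}\frac{S_Ng_m}N>2\delta L(v_m)\Big\}\Big)\le\frac{2CC'}\delta\int_E\alpha(\rho)\rd\mu<\infty .
\]
Thus for a.e.\ $x\in E$, all large $m$ and all $N\in[v_m,v_{m+1}]$ we have $S_Ng(x)=S_Ng_m(x)\le3\delta\,G(N)$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-nec}
Suppose that $L$ is slowly varying and \eqref{law} holds. Then for every $\eps>0$ and a.e.\ $x$ we have $\rho_\eps(T^jx)\le j$ for all large $j$ with $T^jx\in E$.
\end{lemma}

\begin{proof}
By \eqref{law} and Lemma \ref{lem-svf}(a), as $j\to\infty$ we have, uniformly in $k\ge1$,
\[
S_kf(T^jx)=G(j+k)-G(j)+o(G(j+k))=G(k)+o(G(j+k)).
\]
Moreover $G(j+k)\le3G(\max\{k,j\})$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-test}]
(a) Let $g:=\one_EG(\rho_\eps)$. Applying \eqref{rho} to each piece of $[0,N)$ we get
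\[
|S_Nf-H_N^E|\le\eps\,H_N^E+\eps\,S_Ng\qquad\text{on }E .
\]
By Lemmas \ref{lem-H} and \ref{lem-error}, $\limsup_N|S_Nf/G(N)-1|\le\eps$ a.e.\ on $E$, and $\eps$ is arbitrary.

(b) By Egorov's theorem there is $E'\subset E$, of measure as close to $\mu(E)$ as we wish, on which \eqref{law} holds uniformly and each $S_kf$ is bounded. The settling times of $E'$ are then bounded.

(c) Assume \eqref{law} and fix $\eps>0$. Let $\rho$ be the function which on each atom of $\CC$ equals the minimum of $\rho_\eps$ on that atom. By (ii) there is $n_0$ with $\delta_k\le\eps G(\max\{k,n_0\})$ for all $k$. Hence $\rho_{2\eps}\le\max\{\rho,n_0\}$, and it suffices to show that $\int_E\alpha(\rho)\rd\mu<\infty$.

Suppose not. Let $\tau_n$ be the time of the $n$-th return to $E$, with $\tau_0=0$, and let $D_n:=\{\rho\circ T_E^n>\tau_n\}$. The sum $\sum_n\mu(D_n)$ equals \eqref{first-moment}, and it is infinite by \eqref{green} since $B=E$. The set $D_m$ is a union of atoms of $\bigvee_{i\le m}T_E^{-i}\CC$, and for $m<n$
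\[
D_m\cap D_n\subset D_m\cap T_E^{-(m+1)}D_{n-m-1}.
\]
With $\Sigma_N:=\sum_{n\le N}\mu(D_n)$, condition (i) gives $\sum_{m,n\le N}\mu(D_m\cap D_n)\le\Sigma_N+2C_0\Sigma_N^2$. By the Kochen--Stone lemma \cite{KS}, infinitely many $D_n$ occur on a set of positive measure. Since $\rho\le\rho_\eps$, this contradicts Lemma \ref{lem-nec}.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor-bounded} and \ref{cor-future}}

\begin{proof}[Proof of Corollary \ref{cor-bounded}]
Let $b:=\sup|f-c|$. For the observable $f-c+1$ and $G(N)=N$ the settling time satisfies $r_\eps\le\rho_\eps\le\lceil1+b/\eps\rceil\,r_\eps$. So the integrability condition is equivalent to \eqref{test}, and the statements on $S_Nf/N$ follow from Theorem \ref{th-test}. Furthermore, on $E$,
\[
|S_{\min\{\varphi_E,N\}}(f-c)|\le\eps\min\{\varphi_E,N\}+b\min\{r_\eps,N\}.
\]
The function $\min\{r_\eps,N\}/w(N)$ is at most $\alpha(r_\eps)$ and tends to $0$ as $N\to\infty$. Dominated convergence gives the formula for $c$.
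\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-future}]
Condition (G3) implies (G2), so we only have to verify \eqref{test}. If $x\in E$ and $\varphi_E(x)=n$, then Lemma \ref{lem-svf}(b) gives, uniformly in $k\le n$ as $n\to\infty$,
\[
S_kf(x)=L(n)+\dots+L(n-k+1)=(1+o(1))\,kL(n).
\]
Given $\eps$, choose $\delta>0$ with $e^{4\delta}-1<\eps$, and suppose that the $\delta$-ladder is infinite. Let $\ell_j\le n<\ell_{j+1}$ with $j$ large, and put $m:=\max\{k,\ell_{j-1}\}$. Then $|\log(L(n)/L(m))|\le4\delta$, so by Lemma \ref{lem-svf}(a)
\[
|S_kf(x)-G(k)|\le|S_kf(x)-kL(m)|+|kL(m)-G(k)|\le\big(e^{4\delta}-1+o(1)\big)G(m).
\]
Thus $\rho_\eps(x)\le\ell_{j-1}$ for large $j$. Also $\rho_\eps$ is bounded where $\varphi_E$ is bounded. Since $\mu(E\cap\{\varphi_E\ge\ell\})\le1/\alpha(\ell)$, there is a constant $C'$ with
\[
\int_E\alpha(\rho_\eps)\rd\mu\le C'+\sum_j\frac{\alpha(\ell_{j-1})}{\alpha(\ell_j)}\le C'+\frac1c\sum_j\Big(\frac{\ell_{j-1}}{\ell_j}\Big)^{\gamma}.
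\]
The last series converges by (G3) and Lemma \ref{lem-svf}(c), applied with $m\ge1/\gamma$. If the ladder is finite, the same estimate holds with a fixed large integer in place of $\ell_{j-1}$, and $\rho_\eps$ is bounded.
\end{proof}

\section{Proofs of the statements from Section \ref{examples}}\label{proofs-ex}

\begin{proof}[Proof of Theorem \ref{th-interval}]
If $p=1$, then (G1) says that $\log N_k/\log t_k\to\infty$ for every oscillation. This implies (G3), and by Lemma \ref{lem-G1} it is equivalent to $G(N)\sim N\Lambda(\log N)$. So (a) follows from Theorem \ref{th-norm} and Corollary \ref{cor-future}. If $p>1$, then (G3) implies (G2), and (G2) implies (G1). By the same two results, it only remains to show that (G3) is necessary for $T$.

Let $f:[0,1]\to\R$ obey \eqref{law}. Then $L$ is slowly varying. Let $(t_k,N_k)$ be an oscillation with $|\log(L(N_k)/L(t_k))|\ge\eps>0$, and choose $\delta\in(0,\frac13)$ with $(1+3\delta)/(1-3\delta)<e^{\eps}$. We use the backward chain with $B=E$. We claim that for some $c>0$ and all large $k$
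\begin{equation}\label{bad}
\PP_y\big(\rho_\delta(Y_1)>t_k\big)\ge c\,t_k\,N_k^{-1-1/p}\qquad\text{for a.e.\ }y\in E .
\end{equation}

Write $t=t_k$, $N=N_k$ and $m=\lfloor N/t\rfloor$. For $y\in E$ let $y_i$ be the $i$-th preimage of $y$ under the first branch, and let $x_n\in E$ be the point with $Tx_n=y_{n-1}$. Then $\varphi_E(x_n)=n$ and $T^jx_n=y_{n-j}$ for $1\le j\le n$. For $3N-t<n\le3N$ we therefore have
\[
\big(S_{(m+1)t}f-S_tf\big)(x_n)=\sum_{j=t}^{(m+1)t-1}f(y_{n-j})=\sum_{i=0}^{m-1}\big(S_{2t}f-S_tf\big)(x_{n-it}).
\]
Suppose that $\rho_\delta(x_{n-it})\le t$ for all $0\le i<m$. Then the left-hand side differs from $G(N)$ by at most $(\delta+o(1))G(N)$, and the right-hand side differs from $mG(t)$ by at most $(3\delta+o(1))\,mG(t)$. Since $mt\sim N$, this contradicts the choice of $\delta$ when $k$ is large. Hence each of the $t$ disjoint progressions $\{n-it:0\le i<m\}$ contains an index $l\le3N$ with $\rho_\delta(x_l)>t$. By \eqref{distortion} we have $\PP_y(Y_1=x_l)\asymp l^{-1-1/p}$, and \eqref{bad} follows.

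By Lemma \ref{lem-block}, applied at $\lfloor t_k/M\rfloor$, there are integers $n_k\asymp t_k^{1/p}$ with $\PP_y(\sigma_{n_k}\le t_k)\ge q$. For large $k$ the intervals $[n_k,3n_k]$ are disjoint. Let $D_k\in\GG_{3n_k}$ be the event that some $i\in(n_k,2n_k]$ satisfies
\[
\rho_\delta(Y_i)>t_k\qquad\text{and}\qquad\sigma_{i+n_k}-\sigma_i\le t_k .
\]
We stop the chain at the first $i>n_k$ with $\rho_\delta(Y_i)>t_k$ and use \eqref{bad}. For some $c'>0$ this gives
\[
\PP(D_k\mid\GG_{n_k})\ge\frac q2\min\big\{1,\ c\,n_kt_kN_k^{-1-1/p}\big\}\ge c'\,(t_k/N_k)^2 .
\]

On the other hand, almost surely only finitely many $D_k$ occur. Indeed, by Lemma \ref{lem-nec} there is $j_0$ such that
\[
A:=\big\{x\in E:\ \rho_\delta(T^jx)\le\max\{j,j_0\}\text{ for all $j\ge0$ with }T^jx\in E\big\}
\]
has positive measure. By Birkhoff's theorem, almost surely for all large $k$ and all $i\le2n_k$ there is $i'\in(i,i+n_k]$ with $Y_{i'}\in A$. If $\sigma_{i+n_k}-\sigma_i\le t_k$, then $Y_i=T^jY_{i'}$ with $j\le t_k$, and so $\rho_\delta(Y_i)\le t_k$ once $t_k\ge j_0$.

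By \eqref{CBC} we conclude that $\sum_k(t_k/N_k)^2<\infty$. This holds for every oscillation, so Lemma \ref{lem-svf}(c) with $m=2$ gives (G3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cos}]
In both cases $\theta'$ eventually decreases to $0$, and $\xi(n):=n\theta'(n)$ is slowly varying and tends to infinity. A sum of $\cos\theta(j)$ over an interval of integers ending at $n$ differs from the corresponding integral by $O(\theta(n))$. By the second mean value theorem the integral is $O(1/\theta'(n))$. Hence, uniformly in $k\le n$,
\[
u_n+\dots+u_{n-k+1}=k+O(n/\xi(n)).
\]
In particular $u_1+\dots+u_n\sim n$, and for $c=1$ we have $r_\eps(n)=O(n/\xi(n))$.

If $k=\lfloor sn/\xi(n)\rfloor$ with $0\le s\le2\pi$, the error term above equals
\[
\big(\sin\theta(n)-\sin(\theta(n)-s)+o(1)\big)\,n/\xi(n).
\]
For a suitable $s\in[1,2\pi]$ the difference of the sines has absolute value at least $1$. So $r_\eps(n)\asymp n/\xi(n)$ for each $\eps\le\frac1{10}$. The series of Corollary \ref{cor-series} thus behave like
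\[
\sum_n\frac1{n\log n\,(\log\log n)^\beta}\qquad\text{and}\qquad\sum_n\frac1{n(\log n)^{\beta/p}},
\]
respectively. This decides when the averages tend to $1$ a.e.

If the averages converge on a set of positive measure, then by ergodicity they converge a.e.\ to a constant $c$. For $c\ne1$ and small $\eps$ we have $r_\eps(n)=n$ for large $n$, and the series diverge. So no limit other than $1$ is possible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-zero}]
Normalise $\mu(E)=1$. The variables $Z_i:=\log\varphi_E\circ T_E^i$ are independent. For $y,b\ge1$ they satisfy $\mu(Z_0\ge y)\asymp1/y$ and $\mu(y\le Z_0\le y+b)=O(b/y^2)$. So the probability that the first $m$ of them are all below $m^{0.9}$ is at most $\exp(-cm^{0.1})$. The probability that two of the first $2m$ exceed $m^{0.9}/2$ and differ by at most $m^{0.1}$ is $O(m^{-0.6})$.

We apply the Borel--Cantelli lemma along the powers of two $m$. Almost surely, for large $m$ and $m\le r\le2m$, the longest of the first $r$ excursions exceeds each of the others by a factor of at least $\exp(m^{0.1})$. By Potter's bound $G(d')=O((d'/d)^{1/2}G(d))$ for $d'\le d$. Let $d$ be the length of the longest piece of $[0,N)$ other than the last, and $d''$ that of the last piece. It follows that
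\[
N=(1+o(1))\,d+d'',\qquad H_N^E=(1+o(1))\,G(d)+G(d'').
\]
By Lemma \ref{lem-svf}(a) we get $H_N^E\sim G(N)$. So the observable \eqref{canonical} on the natural extension obeys \eqref{law}.
\end{proof}

\appendix

\section{Slowly varying sequences}\label{svf}

We call $L$ slowly varying if $\max_{N\le N'\le2N}|L(N')/L(N)-1|\to0$. This agrees with the usual definition by the uniform convergence theorem \cite[Thm.~1.2.1]{BGT}. We also use Potter's bound and Karamata's theorem $\sum_{j\le n}L(j)\sim nL(n)$, see \cite[Thm.~1.5.6 and Prop.~1.5.8]{BGT}.

\begin{lemma}\label{lem-svf}
Let $G$ be a normalisation with $L$ slowly varying.
\begin{itemize}
\item[(a)] $\max_{0\le k\le N}|G(k)-kL(N)|=o(G(N))$. In particular $G(j)+G(k)\sim G(j+k)$ as $j+k\to\infty$.
\item[(b)] $L(n)+\dots+L(n-k+1)\sim kL(n)$ as $n\to\infty$, uniformly in $1\le k\le n$.
\item[(c)] For every oscillation $(t_k,N_k)$ and every integer $m\ge1$ there is an oscillation $(t_k',N_k')$, defined for large $k$, with $N_k'/t_k'\le(N_k/t_k)^{1/m}$.
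\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\delta>0$. For $k\ge\delta N$ we have $L(k)\sim L(N)$ uniformly. For $k\le\delta N$ both $G(k)$ and $kL(N)$ are at most $(\delta+o(1))G(N)$, by monotonicity.

(b) For $k\le n/2$ this is slow variation. For $k>n/2$, Karamata's theorem and (a) show that the sum is $G(n)-G(n-k)+o(G(n))=kL(n)+o(G(n))$.

(c) Let $|\log(L(N_k)/L(t_k))|\ge\eps$. Put $s_0:=t_k$, and let $s_{i+1}$ be the first integer after $s_i$ at which $\log L$ differs from $\log L(s_i)$ by at least $\eps/(2m)$. For large $k$ this difference is at most $\eps/m$, because $L(n+1)\sim L(n)$. Hence $s_0<\dots<s_m\le N_k$. Take for $(t_k',N_k')$ the pair $(s_i,s_{i+1})$ with the smallest ratio.
\end{proof}

\begin{lemma}\label{lem-G1}
The following are equivalent:
\begin{itemize}
\item[(a)] condition \textup{(G1)};
\item[(b)] for every $D>1$ we have $L(N)/L(t)\to1$ as $t\to\infty$, uniformly over $N\ge t$ with $w(N)\le Dw(t)$;
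\item[(c)] $L=\Lambda\circ w$ for a slowly varying function $\Lambda$.
\end{itemize}
If $w(n)\asymp(\log n)^b$ for some $b>0$, they hold if and only if $L(N)\sim\Lambda(\log N)$ for a slowly varying function $\Lambda$.
\end{lemma}

\begin{proof}
Clearly (b) implies (a). If (b) fails, a sparse sequence of pairs which violate it is an oscillation with $w(N_k)/w(t_k)$ bounded, so (a) fails. By the uniform convergence theorem (c) implies (b). If (b) holds, put $\Lambda(y):=L(\min\{n:w(n)\ge y\})$. Since $w$ is strictly increasing and unbounded with bounded increments, $\Lambda$ is slowly varying and $L=\Lambda\circ w$. For the last statement note that (b) is unchanged when $w(n)$ is replaced by $\log n$, and repeat the argument.
\end{proof}

\end{document}
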